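# Construction of factorized steady states in models of mass transport on an arbitrary graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For mass transport models with parallel update and integer masses on an arbitrary graph, we give a necessary and sufficient test for the steady state to factorize, together with a recursion for the single-site weights. We then settle whether the product form of the chipping functions, known to be sufficient, is also necessary. It is necessary for all chipping functions if and only if no two sites feed two common sites. On every other graph we construct counterexamples, with discrete and with continuous masses. On any graph, the product form is necessary when transfers are bounded, or when the weight for $\ell$ particles to leave a site falls off as $(\ell!)^{-\beta}$ with $\beta>1/2$. The exponent $1/2$ is sharp. We also disprove a conjecture of Greenblatt and Lebowitz for continuous time.

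---

Zia, Evans and Majumdar [1] gave an explicit test for a mass transport model on a one-way ring to have a factorized steady state, and a recipe for its single-site weight. Their test rests on the result of [2] that, on this ring, factorization forces the chipping function to be of product form. The same authors later treated an arbitrary graph [3]. They showed that the product form, with a consistency condition, remains sufficient, and that it is necessary for permutation-invariant rules on the complete graph. They also found other solutions of the transformed stationarity equation, but could not show that these come from legitimate chipping functions. Both the question of necessity and the general solution were left open. The criteria in [4–6] concern continuous time only.

This note answers both questions. We extend the test of [1] to every graph (A) and find all the correlations between transfers that a factorized state allows (B). We then determine the graphs on which the product form is necessary (C), and show that light tails make it necessary on every graph (D).

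As in [3], the system consists of masses $m_i$ on the sites $i=1,\dots,L$ of a strongly connected directed graph. Let $N_i$ be the set of sites fed by $i$, including $i$ itself. At each time step every site independently divides its mass $m$ into portions $\mu=(\mu_j)_{j\in N_i}$, with $|\mu|\equiv\sum_j\mu_j=m$, drawn from $\varphi_i(\mu|m)$. The portion $\mu_j$ goes to site $j$. The steady state *factorizes* if $\prod_i f_i(m_i)$ is stationary for every total mass. The sufficient condition of [3], which we call the *product form*, is

$$\varphi_i(\mu|m)=\frac{\prod_{j\in N_i}v_{ij}(\mu_j)}{f_i(m)},\qquad f_i=\mathop{*}_{j\in N_i}v_{ij}=\mathop{*}_{k:\,i\in N_k}v_{ki},\tag{1}$$

with non-negative $v_{ij}$.

For integer masses we take $f_i\ge0$, $f_i(0)=1$ and $f_i(1)>0$. Put $P_i(\mu)=f_i(m)\varphi_i(\mu|m)$ with $m=|\mu|$, and define the formal power series

$$X_i(z)=\sum_\mu P_i(\mu)\prod_{j\in N_i}z_j^{\mu_j},\qquad g_i(x)=X_i(x,\dots,x)=\sum_m f_i(m)x^m .$$

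For continuous masses we assume, as in [3], that the weights have Laplace transforms. We then use $X_i(z)=\int P_i(d\mu)\,e^{-s_0|\mu|+z\cdot\mu}$ with $s_0$ large, scaled so that $X_i(0)=1$. In either case the sites chip independently, so stationarity reads [3]

$$\prod_iX_i(z)=\prod_jg_j(z_j).\tag{2}$$

Call a monomial $z^\mu$, or its exponent $\mu$, *mixed* if it involves at least two variables. Separating the mixed terms of $\ln X_i$ gives

$$X_i(z)=e^{Q_i(z)}\prod_{j\in N_i}V_{ij}(z_j),\qquad Q_i(z)=\sum_{\mu\ \mathrm{mixed}}\kappa_i(\mu)z^\mu ,\tag{3}$$

where $V_{ij}$ is $X_i$ with every variable except $z_j$ set to zero. On taking logarithms, (2) splits into

$$\prod_{i:\,j\in N_i}V_{ij}(x)=g_j(x)\quad\text{for each }j,\tag{4}$$

$$\sum_iQ_i(z)=0.\tag{5}$$

The product form (1) is the case in which every $Q_i$ vanishes. The sum rule (5) allows more, since correlations between the portions sent by one site may be cancelled by other sites.

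For integer masses, (4) determines the weights. Let $e_j$ denote one particle sent to $j$, and let $T_n(i,j)=\varphi_i(ne_j|n)$ be the probability that a pile of $n$ particles passes intact from $i$ to $j$. We set $T_0(i,j)=1$. Suppose that the matrix $T_1$ is irreducible, and that every pile of $n\ge2$ particles eventually splits, so that the powers of $T_n$ tend to zero. The coefficient of $x^n$ in (4) is

$$f_j(n)=\sum_if_i(n)T_n(i,j)+S_j(n),\qquad S_j(n)=\sum_{\substack{n_1+\dots+n_L=n\\ \text{all }n_i<n}}\ \prod_if_i(n_i)T_{n_i}(i,j).$$

In terms of row vectors,

$$f(1)=f(1)T_1,\qquad f(n)=S(n)\,(1-T_n)^{-1}\quad\text{for }n\ge2.\tag{6}$$

Since $S(n)$ involves only smaller masses, (6) gives non-negative weights, unique up to the usual factor $a^n$. The coefficients in (3) are then the finite sums

$$\kappa_i(\mu)=\sum_{r=1}^{|\mu|}\frac{(-1)^{r-1}}{r}\sum_{\substack{\nu^1+\dots+\nu^r=\mu\\ \text{all }\nu^q\neq0}}P_i(\nu^1)\cdots P_i(\nu^r).$$

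We have obtained the following test.

**(A)** *Under these two assumptions on the $T_n$, the steady state factorizes if and only if, with the weights (6), $\sum_i\kappa_i(\mu)=0$ for every mixed $\mu$. The sum runs over the sites that feed every $j$ with $\mu_j>0$. The single-site weights are then given by (6).*

The test needs no growth condition, and the chipping functions may have zeros. For continuous masses, (4) and (5) are still necessary and sufficient, but we have no analogue of the recursion (6).

As an illustration, take the one-way ring with $L\ge3$. Each mixed monomial occurs in at most one $Q_i$, so (5) forces $Q_i=0$. Whenever this is forced, the test reduces to

$$f_i(m)\,\varphi_i(\mu|m)=\prod_{j\in N_i}f_i(\mu_j)\,T_{\mu_j}(i,j).\tag{7}$$

On the ring, (7) is the condition checked by the cross ratio of [1], and it still applies where that ratio is undefined.

A simple model shows that (1) can fail as soon as mass moves both ways. Take a ring with $L\ge3$ and fix $0<\theta<1$. Each site splits its $m$ particles into two heaps, the $m+1$ possible splits being equally likely. Each particle of the first heap independently hops left with probability $\theta$. The second heap hops right, as a whole, with probability $\theta$. With $f(m)=m+1$ we find

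$$X_i=\frac{1}{1-\theta z_{i-1}-(1-\theta)z_i}\left[\frac{1-\theta}{1-z_i}+\frac{\theta}{1-z_{i+1}}\right]=\frac{1-\theta z_i-(1-\theta)z_{i+1}}{[1-\theta z_{i-1}-(1-\theta)z_i]\,(1-z_i)(1-z_{i+1})}.$$

The product over $i$ telescopes to $\prod_i(1-z_i)^{-2}$, so the steady state is $\prod_i(m_i+1)$. Yet $\kappa_i(e_{i-1}+e_i)=\theta(1-\theta)\ne0$. Since the weights are unique up to $a^m$, no choice of $v_{ij}$ puts this model in the form (1).

We now turn to the general solution. By (3)–(5), it consists of mixed series $Q_i$ with zero sum, and series $V_{ij}$ obeying

$$\prod_iV_{ij}(x)=e^{Q_j(x,\dots,x)}\prod_kV_{jk}(x).\tag{8}$$

These conditions are linear in $Q_i$ and $\ln V_{ij}$. The remaining requirement is $P_i\ge0$, and it turns out not to restrict the $Q_i$ at all.

**(B)** *Let $Q_i$ be any real formal series in $(z_j)_{j\in N_i}$, containing only mixed monomials and satisfying (5). Then they arise from strictly positive chipping functions with integer masses and a factorized steady state. If the $Q_i$ are polynomials, the weights can be chosen to grow at most exponentially.*

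To prove this, let $q_j(n)$ be the coefficient of $x^n$ in $Q_j(x,\dots,x)$. By (5), $\sum_jq_j(n)=0$. We can therefore find real numbers $\lambda_{ij}(n)$, supported on the links of a spanning tree, with

$$\sum_i\lambda_{ij}(n)-\sum_k\lambda_{jk}(n)=q_j(n).$$

They vanish for any $n$ at which all the $q_j(n)$ do. Covering every link and self-link by directed cycles gives integers $c_{ij}\ge1$, for $j\in N_i$, with $\sum_ic_{ij}=\sum_kc_{jk}$. For any series $u$ with $u(0)=1$, set

$$X_i=H_i\prod_{j\in N_i}u(z_j)^{c_{ij}},\qquad H_i=\exp\Big[Q_i+\sum_{j,n}\lambda_{ij}(n)z_j^n\Big].$$

This satisfies (8), so it remains to choose $u$.

Write $H_i(\nu)$ for the coefficients of $H_i$, and $u_c(n)$ for those of $u^c$. Choose $1\le R_1\le R_2\le\dots$ growing so fast that

$$\sum_{\nu\neq0}|H_i(\nu)|\big/R_{\max_j\nu_j}<1\quad\text{for all }i .$$

Then choose positive coefficients of $u$, one at a time, so that $u_c(n)\ge R_nu_c(n-1)$ for each $c$ that occurs. This is possible because $u_c(n)\ge u_1(n)$, while $u_c(n-1)$ involves only earlier coefficients. It follows that $u_c(n-b)\le u_c(n)/R_b$ for $1\le b\le n$. Hence in

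$$P_i(\mu)=\sum_{\nu\le\mu}H_i(\nu)\prod_ju_{c_{ij}}(\mu_j-\nu_j)$$

the term $\nu=0$ outweighs all the others, and $P_i(\mu)>0$. The chipping function is $P_i(\mu)$ divided by its sum over $|\mu|=m$.

If the $Q_i$ are polynomials, the $H_i$ are entire. We may then take $u=1/(1-Rx)$, for which $u_c(n)\ge Ru_c(n-1)$, with $R$ so large that $\sum_{\nu\ne0}|H_i(\nu)|R^{-|\nu|}<1$. This completes the proof of (B), and leads to a criterion on the graph alone.

**(C)** *The product form is necessary for factorization, for all chipping functions on a given graph, if and only if $N_i\cap N_{i'}$ contains at most one site whenever $i\neq i'$. This holds for integer and for continuous masses.*

If the condition holds, each mixed monomial occurs in at most one $Q_i$, and (5) gives $Q_i=0$. If instead $j\ne k$ both lie in $N_i\cap N_{i'}$, apply (B) with $Q_i=z_jz_k=-Q_{i'}$ and all other $Q$'s zero. The uniqueness of the weights (6) shows that the resulting model is not of the form (1).

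For a continuous counterexample, replace each $z_j$ in this model by $1/s_j$ and multiply $X_i$ by $\prod_js_j^{-c_{ij}}$. Equation (2) is preserved. The new $X_i$ is the Laplace transform of the smooth positive density

$$\sum_\nu P_i(\nu)\prod_{j\in N_i}\frac{\mu_j^{\nu_j+c_{ij}-1}}{(\nu_j+c_{ij}-1)!},$$

and it is not a product. With positive densities the dynamics at each total mass is irreducible, so its steady state is unique. The weights are thus again fixed up to constant and exponential factors, and (1) fails. This proves (C).

In particular, a single two-way link destroys necessity. On a large periodic lattice with $N_i=i+D$, the condition in (C) says that the differences of distinct elements of $D$ are all different. If instead $a-b=a'-b'\neq0$ with $a\ne a'$, the choice $Q_i=z_{i+a}z_{i+b}-z_{i+a'}z_{i+b'}$, $\lambda_{ij}=0$, $c_{ij}=1$ gives a translation-invariant counterexample. Thus (1) is necessary on the square lattice with moves up and right only, but not on any hypercubic lattice with two-way moves.

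These counterexamples move large amounts of mass fairly often, and we now show that this cannot be avoided. Let $\ell=|\mu|-\mu_i$ be the mass that leaves site $i$.

**(D)** *On any graph, a factorized steady state has the product form (1) in each of the following cases, the hypothesis being made at every site:*

*(i) the masses are integers and $\ell$ is bounded;*

*(ii) the masses are integers and $P_i(\mu)\le C^{|\mu|}(\ell!)^{-\beta}$ for some $C$ and some $\beta>1/2$;*

*(iii) the masses are arbitrary and $\int P_i(d\mu)\,e^{-C\mu_i+\ell^{1+\delta}}<\infty$ for some $C$ and some $\delta>0$.*

*Statement (ii) is false for $\beta=1/2$.*

For integer masses the direct test (7) therefore suffices in all these cases. For example, let at most one particle leave a site per step, as in the Zero-range process. Then $P_i(e_j+e_k)=0$ for distinct $j,k\ne i$, and (1) requires $P_i(e_j)P_i(e_k)=0$. So the parallel Zero-range process, with $T_1$ irreducible, can factorize only if its hops form a one-way ring.

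Case (i) is algebraic and needs no bound on the weights. Fix $j$, write $s=z_j$, and let $z'$ denote the other variables. Then $X_j$ is a polynomial in $z'$, and $Y=\prod_{i\ne j}X_i$ is a polynomial in $s$. Let $d(s)=Y(s,0)$. Dividing (2) by its value at $z'=0$ gives

$$\frac{X_j(s,z')}{V_{jj}(s)}=\frac{d(s)}{Y(s,z')}\prod_{k\ne j}g_k(z_k).$$

Expand in $z'$. On the right, each coefficient is a polynomial in $s$ divided by a power of $d(s)$. On the left, only finitely many coefficients are non-zero. Hence $p_j=d^MX_j/V_{jj}$ is a polynomial in all the variables, for some integer $M$.

By (2), the polynomial $\prod_jp_j$ is a product of one-variable series. It therefore equals the product of its restrictions to the coordinate axes, which are polynomials. By unique factorization, each $p_j$ is a product of one-variable polynomials, and so $Q_j=0$.

For (ii) and (iii) we combine the location of zeros with Hadamard's factorization theorem and positivity. This strategy is classical in the decomposition of probability laws [7]; Ostrovskii [8] studied when the factors of an infinitely divisible product law are themselves products. The difficulty here is that $X_i$ need not be entire in its own variable $z_i$. The following lemma deals with this.

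*Let $A(s,t)$ be holomorphic for $|s|<r$, $t\in\mathbb C$, and of order at most $\rho$ in $t$. Let $B(s,t)$ be holomorphic for $s\in\mathbb C$, $|t|<r$, and of order at most $\rho$ in $s$. Suppose that $A(0,0)=B(0,0)=1$ and that $AB=a(s)b(t)$ near the origin. Then*

$$\Delta(s,t)=\ln\frac{A(s,t)}{A(s,0)A(0,t)}$$

*is a polynomial of degree at most $\rho$ in each variable.*

To see this, take $a(0)=b(0)=1$ and shrink $r$ so that $A$ and $B$ have no zeros for $|s|,|t|<r$. Let $Z$ be the discrete set of zeros of $A(0,\cdot)$, and expand

$$\frac{a(s)A(0,t)}{A(s,t)}=\sum_nF_n(t)s^n .\tag{9}$$

The $F_n$ are holomorphic on the connected set $\mathbb C\setminus Z$. By Cauchy's estimate, $|F_n|^{1/n}$ is bounded on each compact subset, uniformly in $n\ge1$. For $|t|<r$ the left side of (9) equals $B(s,t)/B(0,t)$, which is entire in $s$. So $|F_n|^{1/n}\to0$ uniformly on $|t|\le r/2$. The three-circles theorem, applied along a chain of discs, carries this limit to every $t\notin Z$.

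For such $t$ the series (9) is thus entire in $s$. Its product with $A(s,t)$ equals $a(s)A(0,t)$, which is non-zero for $|s|<r$. Consequently all zeros of $A(s,\cdot)$ lie in $Z$. By the argument principle on a small circle around each point of $Z$, their multiplicities do not depend on $s$. Hadamard's theorem then shows that $A(s,t)/A(0,t)$ is the exponential of a polynomial in $t$ of degree at most $\rho$. This bounds the degree of $\Delta$ in $t$. The corresponding function for $B$ is $-\Delta$, so the same argument bounds the degree in $s$, and the lemma is proved.

In cases (ii) and (iii), $X_i$ is holomorphic for small $|z_i|$ and arbitrary values of the other variables, and there

$$|X_i(z)|\le C'\exp(C'\|z\|^\rho).$$

In case (ii) we may assume $\beta\le1$ and take $\rho=1/\beta<2$, using $x^\ell(\ell!)^{-\beta}\le2^{-\ell}\exp[\beta(2x)^{1/\beta}]$. In case (iii) we use the Laplace variables with $s_0>|C|$ and take $\rho=1+1/\delta$, using $x\ell-\ell^{1+\delta}\le x^{1+1/\delta}$.

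We apply the lemma twice. First fix $j$, and put $z_j=s$ and $z_k=\omega_kt$ for $k\ne j$, with arbitrary complex $\omega_k$. Take $A=X_j$ and $B=\prod_{i\ne j}X_i$. Since the $\omega_k$ are arbitrary, a mixed $\mu$ with $\mu_j\geq1$ has $\kappa_j(\mu)=0$ unless $\mu_j\le\rho$ and $|\mu|-\mu_j\le\rho$. Hence

$$X_j=V_{jj}(z_j)\,e^{E_j}\,W_j,\qquad W_j=X_j\big|_{z_j=0}.$$

Here $E_j$ is a polynomial of degree at most $\rho$ in each variable, and $W_j$ is entire of order at most $\rho$.

By (2), $\prod_je^{E_j}W_j$ is a product of one-variable functions. Now fix $i$ and $k\ne i$, put $z_k=s$, and take the other variables proportional to $t$. Apply the lemma with $A=W_i$ and with $B$ the remaining factors. It shows that a mixed $\mu$ with $\mu_i=0$ and $\mu_k\ge1$ has $\kappa_i(\mu)=0$ unless $\mu_k\le\rho$ and $|\mu|-\mu_k\le\rho$.

Thus every $Q_i$ is a polynomial, and for $\rho<2$ it contains only terms $z_jz_k$. By analytic continuation, (3) holds throughout the domain of $X_i$.

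To finish case (ii), let $\kappa$ be the coefficient of $z_jz_k$ in $Q_i$, labelled so that $k\ne i$. Put $z_j=\pm s$ with $s>0$ small, $z_k=t>0$, and all other variables equal to zero. Since $P_i\ge0$, we have $|X_i(-s,t)|\le X_i(s,t)$, that is,

$$e^{-2\kappa st}\le V_{ij}(s)/|V_{ij}(-s)|\qquad\text{for all }t>0 .$$

So $\kappa\ge0$. By (5) these non-negative coefficients sum to zero over $i$, and all of them vanish.

To finish case (iii), let the $z$'s be real and non-positive. Then $\partial_j^2\ln X_i$ is the variance of $\mu_j$ in the law proportional to $e^{-s_0|\mu|+z\cdot\mu}P_i(d\mu)$. It is non-negative, and by (2) its sum over $i$ is $(\ln g_j)''(z_j)$. At fixed $z_j$, the polynomial $\partial_j^2Q_i$ is therefore bounded on an orthant of the other variables $z'$, and so does not depend on them. As $Q_i$ has only mixed terms, $\partial_j^2Q_i=0$.

Hence $Q_i=z_j\,q(z')+(\text{terms free of }z_j)$, with $q(0)=0$. By (3), changing the other variables from $0$ to $z'$ translates the law of $\mu_j$ by $q(z')$. But reweighting by an exponential cannot move the lower end of its support. So $q=0$ for every $j$, and $Q_i=0$.

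A more involved model shows that $\beta=1/2$ is not enough. On a ring with $L\geq3$, take $R=625$ and

$$X_i=A(z_i,z_{i+1})\,B(z_{i-1},z_i),$$

$$A(s,t)=\frac{\exp[t+t^2/2+s(t^2-t)]}{1-Rs},\qquad B(s,t)=\frac{\exp[s/12-s(t^2-t)]}{1-Rt}.$$

The mixed terms cancel in $A(s,t)B(s,t)$. So (2) holds with $g(x)=e^{13x/12+x^2/2}(1-Rx)^{-2}$, although $Q_i\neq0$. Cauchy's estimate on $|z_i|=1/(2R)$, $|z_{i\pm1}|=\sqrt\ell$ gives $|P_i(\mu)|\le C^{|\mu|}(\ell!)^{-1/2}$. It remains to show that $A$ and $B$ have non-negative coefficients.

Let $a_{m,n}$ be the coefficient of $s^mt^n$ in the numerator of $A$. Then $m!\,a_{m,n}$ is the coefficient of $t^{n-m}$ in $y_m=(t-1)^me^{t+t^2/2}$. These functions obey

$$y_{m+1}'=(m+t^2)\,y_m .$$

By induction, the coefficients of $y_m$ are non-negative from order $3m$ onwards. Hence $a_{m,n}\ge0$ for $m\le n/4$. Moreover, $\sum_m|a_{m,n}|$ is at most the coefficient of $t^n$ in $e^{2t+3t^2/2}$, which is at most $2^na_{0,n}$. The coefficient of $s^Mt^n$ in $A$ is therefore

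$$R^M\sum_{m\le M}R^{-m}a_{m,n}\ \ge\ R^Ma_{0,n}\big(1-2^nR^{-n/4}\big)\ \ge\ 0 .$$

For $B$, fix $n\geq1$ and write $(1+12t-12t^2)^n=\sum_md_mt^m$, with $d_0=1$ and $d_1=12n$. Differentiation gives

$$(m+1)d_{m+1}=12(n-m)d_m-12(2n-m+1)d_{m-1}.$$

We claim that $(m+1)d_{m+1}\ge6(n-m)d_m>0$ for $m\le n/2$. This is clear for $m=0$. If it holds for $m-1$, then

$$12(2n-m+1)d_{m-1}\le\frac{2m(2n-m+1)}{n-m+1}\,d_m\le6m\,d_m\le6(n-m)d_m ,$$

which proves it for $m$. Negative $d_m$ thus occur only for $m>n/2$, and $\sum_m|d_m|\le25^n$. The coefficient of $s^nt^M$ in $B$ is

$$\frac{R^M}{12^n\,n!}\sum_{m\le M}R^{-m}d_m\ \ge\ \frac{R^M}{12^n\,n!}\big(1-25^nR^{-n/2}\big)=0 .$$

The terms with $n=0$ are plainly positive. In this model a single particle can hop away from any pile, so the weights (6) are unique up to $a^m$ and (1) fails. This completes the proof of (D).

We close with continuous time, where a mass $\mu$ chips off a mass $m$ in direction $q$ at rate $\gamma_q(\mu|m)$. Greenblatt and Lebowitz [4] conjectured that, for continuous masses, factorization requires

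$$\gamma_q(\mu|m)=x_q(\mu)\,f(m-\mu)/f(m).\tag{10}$$

For single-particle hops, Chatterjee and Mohanty [6] found left and right rates that factorize without being of this form. Their rates show that (D)(i) is special to parallel update, and that the necessity stated in [4] for bounded integer jumps needs a further hypothesis. A similar cancellation across each bond disproves the conjecture itself. On a ring, take the right and left rates

$$\gamma_+(\mu|m)=e^{-\mu}-e^{-m},\qquad\gamma_-(\mu|m)=e^{-m},\qquad0\le\mu\le m .$$

With constant weights, the gain term of the master equation from the bond $(i,i+1)$ is

$$\int_0^{m_{i+1}}\gamma_+(\mu|m_i+\mu)\,d\mu+\int_0^{m_i}\gamma_-(\mu|m_{i+1}+\mu)\,d\mu=1-e^{-m_i}.$$

This equals the loss term $\int_0^{m_i}(\gamma_++\gamma_-)\,d\mu$ from site $i$. The steady state, which is unique at each total mass, is therefore uniform, and it factorizes with $f(m)=e^{-m}$. For exponential weights, (10) would make the rates independent of $m$, and these rates are not.

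## References

[1] Zia R K P, Evans M R and Majumdar S N 2004 Construction of the factorized steady state distribution in models of mass transport, arXiv:cond-mat/0410479

[2] Evans M R, Majumdar S N and Zia R K P 2004 Factorised steady states in mass transport models, *J. Phys. A: Math. Gen.* **37** L275

[3] Evans M R, Majumdar S N and Zia R K P 2006 Factorised steady states in mass transport models on an arbitrary graph, *J. Phys. A: Math. Gen.* **39** 4859

[4] Greenblatt R L and Lebowitz J L 2006 Product measure steady states of generalized zero range processes, *J. Phys. A: Math. Gen.* **39** 1565

[5] Fajfrová L, Gobron T and Saada E 2016 Invariant measures of mass migration processes, *Electron. J. Probab.* **21** no. 60

[6] Chatterjee A K and Mohanty P K 2017 Zero range and finite range processes with asymmetric rate functions, arXiv:1704.05386

[7] Linnik Yu V and Ostrovskii I V 1977 *Decomposition of Random Variables and Vectors* (Providence, RI: American Mathematical Society)

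[8] Ostrovskii I V 1983 On the divisors of infinitely divisible distributions admitting a Cartesian product representation, *Theory Probab. Appl.* **27** 832
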